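\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\E}{\mathbb E}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\sd}{sd}
\DeclareMathOperator{\JK}{JK}
\newcommand{\U}{\mathbb U}
\newcommand{\eps}{\varepsilon}
\newcommand{\dmax}{d_{\max}}

\title{Efficient Treatment Effect Estimation with Observational Network Data\\ up to the Optimal Average Degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Emmenegger, Spohn, Elmer and B\"uhlmann proved that cross-fitted augmented inverse probability weighting (AIPW) is asymptotically Gaussian for the expected average treatment effect (EATE) on a network of $N$ units, provided that the \emph{maximal} degree of the dependency graph is $o(N^{1/4})$. Their estimator does need a bound on the maximal degree: one hub can destroy both its rate and its Gaussian limit. We modify it by redrawing the inputs of the spillover features from the sample. Suppose that covariates are identically distributed and spillover acts on the outcomes. Then the new estimator is asymptotically Gaussian and efficient if the \emph{average} degree is $o(N^{1/2})$, the usual product rate holds, and the outcome regression is accurate relative to an explicit network index. The variance need not converge, and a jackknife estimates it consistently. Both network conditions are necessary, on every network and for every estimator, in the worst case over features and laws. Under further conditions on the propensity score, we also cover simultaneous spillover on treatments and outcomes.
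\end{abstract}

\section{Introduction}

When units interact, the treatments and covariates of some units affect the outcomes of others. The expected average treatment effect (EATE) of \citet{Savje} measures the effect of a unit's own treatment, averaged over the units and over the spillover that they receive.

\citet{ESEB} estimate the EATE from observational data on one known network. In their structural equation model (SEM), spillover is carried by known features. They learn the outcome regression and the propensity score by machine learning and cross-fit the AIPW score, as in \citet{DML}. Their main theorem gives a Gaussian limit at the $\sqrt N$-rate under three conditions:
\begin{itemize}
\item the maximal degree $\dmax$ of the dependency graph is $o(N^{1/4})$;
\item the variance of the standardized score sum converges;
\item products of learning errors are $o(N^{-1/2})$, and $\dmax$ times each squared error vanishes.
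\end{itemize}

The first condition is restrictive. A single unit with $m$ neighbors forces $\dmax\ge m$, and a locally tree-like network of degree $m$ has $\dmax$ of order $m^2$. Sharper limit theorems help only up to a point. The criterion of \citet{Janson} reaches $\dmax=N^{1/2-\delta}$ for bounded scores. But with one hub of degree much larger than $\sqrt N$, the AIPW estimator can be neither $\sqrt N$-consistent nor Gaussian, even if the nuisance functions are known (Example~\ref{ex:star}). Scale-free networks have such hubs.

We show that this obstacle belongs to the estimator and not to the estimand. AIPW evaluates the outcome regression at the realized features. These are known functions of independent and identically distributed (i.i.d.) inputs, and it is irrelevant to the EATE which input happened to fall on a hub. We therefore average the regression term over all ways of assigning observed inputs to a unit's neighborhood.

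\subsection{Our Contribution and Comparison to Literature}

Our contribution has three parts.

First, we give an expansion of the new estimator that holds on every network (Theorem~\ref{thm:main}). On the $\sqrt N$ scale, its remainder is
\[
\frac{\bar a}{\sqrt N}+\sqrt\Lambda\,\delta_g+\sqrt N\,\delta_g\delta_h .
\]
Here $\bar a$ is the average neighborhood size, $\delta_g$ and $\delta_h$ are the learning errors, and $\Lambda$ is a network index that is at most $\dmax+1$ and often far smaller. When the remainder vanishes, the studentized estimator is asymptotically standard Gaussian. Its asymptotic variance never exceeds that of AIPW, and it can be smaller by a polynomial factor.

Second, when spillover acts only on the outcomes, the result is optimal. The variance is the local minimax bound (Theorem~\ref{thm:eff}). On every network, neither of the first two remainder terms can be improved by any estimator (Theorem~\ref{thm:lower}). Thus $\bar a=o(\sqrt N)$ and $\Lambda\delta_g^2\to0$ are the exact conditions for efficient inference (Corollary~\ref{cor:iff}).

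Third, we treat the full SEM, in which covariates spill over to treatments that in turn spill over to outcomes (Theorem~\ref{thm:general}). This needs an additional nuisance function and a more accurate propensity score. We show that some additional accuracy is unavoidable.

Throughout, we assume that the covariates are identically distributed. \citet{ESEB} use this for their standard errors but not for their limit theorem.

The closest earlier work, apart from theirs, is that of \citet{vdL}, \citet{SvdL} and \citet{Ogburn}. These authors develop targeted estimators in a similar SEM, mainly for interventions on the whole treatment vector and under bounds on the maximal degree. They already integrate regression estimates over an estimated covariate distribution. Gaining efficiency from $U$-statistics of the i.i.d.\ inputs of a dependent process is an idea used by \citet{SW} for time series. \citet{PK} derive efficient estimators when there are many independent clusters.

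Recent work by \citet{CL}, \citet{BLH} and \citet{YZL} improves how nuisance functions are fitted under dependence. Those estimators still average over the realized features, which is what fails in the presence of hubs. Our lower bounds use the structure-agnostic formulation of \citet{BKW} and \citet{JS}, who show that the product term is unavoidable for independent units.

\textit{Outline of the Paper.} Section~\ref{sec:frame} introduces the model and the estimator and states the limit theorems. Section~\ref{sec:opt} establishes optimality. The proofs are in the appendix.

\section{Framework and our Redrawing Estimator}\label{sec:frame}

\subsection{Model Formulation}

The units $i\in[N]=\{1,\dots,N\}$ are connected by a known network $G$. We use the SEM of \citet{ESEB}:
\begin{equation}\label{eq:sem}
\begin{aligned}
&C_1,\dots,C_N \text{ are i.i.d.}, & Z_i&=f_z(C_{-i},G), & U_i&=(C_i,Z_i),\\
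&W_i\mid C\sim\mathrm{Bernoulli}(h^0(U_i)), & X_i&=f_x(W_{-i},C_{-i},G), & D_i&=(C_i,X_i),\\
&Y_i=g^0_{W_i}(D_i)+\eps_i .
\end{aligned}
\end{equation}
The feature maps are known and otherwise arbitrary. The treatments are independent given $C$. Given $(C,W)$, the errors $\eps_i$ are independent and centered, and the law of $\eps_i$ depends only on $(i,W_i,D_i)$.

The data can be generated from independent vectors $\omega_l$, each consisting of $C_l$ and two uniform variables that produce $W_l$ and $\eps_l$. The \emph{input set} $A_i$ is a known set that contains $i$ and all $l$ such that $\omega_l$ is used to generate $(U_i,W_i,D_i,Y_i)$. If there are no $Z$-features and $X_i$ depends on direct neighbors, then $A_i$ is the closed neighborhood of $i$ in $G$.

Two units are adjacent in the \emph{dependency graph} if their input sets intersect. This is the graph of \citet{ESEB} when only one kind of feature is present. When both are present, it also records paths such as $C_m\to W_l\to X_i$, as it must for non-adjacent units to be independent.

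We first work under the following assumption, which is removed in Section~\ref{sec:general}.

\begin{assumption}\label{as:inputs}
One of the following holds.
\begin{itemize}
\item[(a)] There are no $Z$-features. We then put $\xi_l=(C_l,W_l)$.
\item[(b)] The $X$-features do not involve treatments. We then put $\xi_l=C_l$.
\end{itemize}
\end{assumption}

In both cases the $\xi_l$ are observed and i.i.d., and $D_i$ is a known function of $(\xi_l)_{l\in A_i}$. The simulation study of \citet{ESEB} is of type (a), and their data analysis is of type (b).

All objects may depend on $N$. Our statements hold along every sequence of networks, features and laws that satisfies the assumptions, and hence uniformly.

\subsection{Treatment Effect and Influence Function}

Put $\tau^0=g_1^0-g_0^0$ and $\theta_i^0=\E\tau^0(D_i)$. The EATE is $\theta_N^0=N^{-1}\sum_i\theta_i^0$. With the true nuisance functions, the AIPW estimator is
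\begin{equation}\label{eq:aipw}
T+\frac1N\sum_iH_i\eps_i,\qquad\text{where}\quad T=\frac1N\sum_i\tau^0(D_i),\quad H_i=\frac{W_i}{h^0(U_i)}-\frac{1-W_i}{1-h^0(U_i)} .
\end{equation}
Define
\[
\psi_i(u)=\sum_{l\in A_i}\big(\E[\tau^0(D_i)\mid\xi_l=u]-\theta_i^0\big),\qquad \psi=\frac1N\sum_i\psi_i .
\]
The leading term of our estimator, and $N$ times its variance, are
\begin{equation}\label{eq:L}
L_N=\frac1N\sum_i\big(\psi(\xi_i)+H_i\eps_i\big),\qquad \sigma_N^2=\|\psi\|^2+\frac1N\sum_i\E[H_i^2\eps_i^2].
\end{equation}
Here and below, $\|\cdot\|$ is the $L^2$-norm of a random variable or the Euclidean norm of a vector.

With $t_l=\E[T\mid\xi_l=\cdot\,]-\theta_N^0$, we have $\psi=\sum_lt_l$. Hence $\|\psi\|^2\le N\sum_l\|t_l\|^2\le N\Var T$, so the variance of $L_N$ is never larger than that of \eqref{eq:aipw}.

\subsection{Two Measures of Network Density}

Let $a_i=|A_i|$, and let $r_l=|\{i:l\in A_i\}|$ be the number of units that $l$ affects. For $x\in\mathbb R^N$, write $x_A=(x_l)_{l\in A}$. We replace $\dmax$ by
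\[
\bar a=\frac1N\sum_ia_i\qquad\text{and}\qquad \Lambda=\frac1N\max_{\|x\|=1}\Big(\sum_i\|x_{A_i}\|\Big)^2 .
\]
For features of direct neighbors, $\bar a-1$ is the average degree of $G$. We have
\begin{equation}\label{eq:Lambda}
\Big(\frac1N\sum_i\sqrt{a_i}\Big)^2\le\Lambda\le\min\Big\{\max_lr_l,\ \frac1N\sum_lr_l^2\Big\}.
\end{equation}
The lower bound follows by taking $x$ constant. The upper bounds follow from $(\sum_i\|x_{A_i}\|)^2\le N\sum_lr_lx_l^2$ and from $\sum_i\|x_{A_i}\|\le\sum_lr_l|x_l|$. Since $i\in A_i$, every $a_i$ and every $r_l$ is at most $\dmax+1$. Therefore $\bar a$ and $\Lambda$ are both at most $\dmax+1$.

\subsection{Estimation Procedure and Asymptotics}

Fix $K\ge1$, and suppose for simplicity that $n=N/K$ is an integer. Partition $[N]$ uniformly at random into folds $I_1,\dots,I_K$ of size $n$.

As in \citet{ESEB}, the estimators $\hat g_0^{k}$ and $\hat g_1^{k}$ are trained on the units that neither belong to $I_k$ nor are adjacent to it in the dependency graph. Independent external data may also be used. Put $\hat\tau^k=\hat g^k_1-\hat g^k_0$. Let $\hat h_i$ estimate $h^0(U_i)$, let $\hat H_i$ be the corresponding estimate of $H_i$, and put
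\[
\hat R_i=\hat H_i\big(Y_i-\hat g^k_{W_i}(D_i)\big),\qquad i\in I_k .
\]

The new step is \emph{redrawing}. For a function $f$ of $(\xi_l)_{l\in A_i}$, let $\U_kf$ be the average of $f\big((\xi_{\pi(l)})_{l\in A_i}\big)$ over all injections $\pi\colon A_i\to I_k$. With $J_k=\{i\in I_k:a_i\le n/2\}$, our estimator is
\begin{equation}\label{eq:est}
\hat\theta=\frac1K\sum_k\hat\Theta_k+\frac1N\sum_i\hat R_i,\qquad \hat\Theta_k=\frac1n\sum_{i\in J_k}\U_k\big[\hat\tau^k(D_i)\big].
\end{equation}

To estimate the variance, let $V$ be a linear combination of averages $\U_kf$. Let $V^{-j}$ be the same combination computed from injections into $I_k\setminus\{j\}$, with the functions $f$ unchanged. Put
\begin{equation}\label{eq:var}
\JK(V)^2=(n-1)\sum_{j\in I_k}(V^{-j}-V)^2,\qquad \hat\sigma^2=\frac1K\sum_k\JK(\hat\Theta_k)^2+\frac1N\sum_i\hat R_i^2 .
\end{equation}
No learner is refitted. In practice, each average can be replaced by the mean of $B$ independent draws. By Chebyshev's inequality, this changes $\sqrt N\hat\theta$ by $O_P(B^{-1/2})$ and $\hat\sigma$ by $O_P(\sqrt{N/B})$.

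For a function of $D_i$ or of $U_i$, let $\|\cdot\|_i$ be the $L^2$-norm under the law of unit $i$, with the function held fixed.

\begin{assumption}\label{as:reg}
For constants $M$ and $c>0$, we have $|Y_i|\le M$, $|g_w^0|\le M$, $c\le h^0\le1-c$ and $\sigma_N\ge c$. With probability tending to one, the estimated nuisance functions obey the same bounds as the true ones.
\end{assumption}

\begin{assumption}\label{as:ml}
The $\hat h_i$ do not use the outcomes. For some $\delta_g,\delta_h\in[N^{-1/2},1]$,
\[
\max_{k,w,i}\|\hat g_w^k-g_w^0\|_i=O_P(\delta_g),\qquad \frac1N\sum_i\big(\hat h_i-h^0(U_i)\big)^2=O_P(\delta_h^2).
\]
\end{assumption}

The propensity score may be cross-fitted, but it need not be.

\begin{theorem}[Asymptotic distribution of $\hat\theta$]\label{thm:main}
Under Assumptions~\ref{as:inputs}, \ref{as:reg} and \ref{as:ml}, on every sequence of networks,
\[
\sqrt N(\hat\theta-\theta_N^0-L_N)=O_P(\rho_N),\qquad \rho_N=\frac{\bar a}{\sqrt N}+\sqrt\Lambda\,\delta_g+\sqrt N\,\delta_g\delta_h .
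\]
If $\rho_N=o(\sigma_N)$, then $\hat\sigma/\sigma_N\to1$ in probability and
\[
\sqrt N\,\hat\sigma^{-1}(\hat\theta-\theta_N^0)\stackrel d\to\mathcal N(0,1).
\]
This holds in particular if $\bar a=o(N^{1/2})$, $\Lambda\delta_g^2\to0$ and $\delta_g\delta_h=o(N^{-1/2})$.
\end{theorem}

The proof is in Appendix~\ref{app:main}. The sequence $\sigma_N$ need not converge or stay bounded. If it is bounded, then the rate is $\sqrt N$.

\begin{example}[One hub]\label{ex:star}
Let $G$ consist of a star with $m$ leaves and of disjoint edges on the remaining units, where $\sqrt N\ll m\ll N$. Let $X_i$ be the fraction of treated neighbors, and take $h^0=1/2$, $g_0^0=0$, $g_1^0(x)=x$ and independent random signs as errors. The oracle AIPW estimator \eqref{eq:aipw} has error
\[
\frac mN\Big(W_{\mathrm{hub}}-\frac12\Big)+O_P(N^{-1/2}).
\]
It converges at the slower rate $N/m$, to a two-point law.

In contrast, $\bar a\le3$, $\Lambda\le4+(m+1)^2/N$ and $\sigma_N^2=17/4$. With $K=2$, each training set contains about a quarter of the disjoint edges, and linear regression on them has $\delta_g=N^{-1/2}$. Hence $\sqrt N(\hat\theta-\theta_N^0)\to\mathcal N(0,17/4)$.
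\end{example}

\begin{example}[Power laws]
Suppose that the features involve direct neighbors, there are no $Z$-features, and the $j$th largest degree is of order $(N/j)^{1/(\gamma-1)}$ with $2<\gamma<3$. The maximal degree exceeds $\sqrt N$. However, $\bar a=O(1)$, and \eqref{eq:Lambda} gives $\Lambda=O(N^{(3-\gamma)/(\gamma-1)})$. So the standard rates $\delta_g,\delta_h=o(N^{-1/4})$ suffice for all $\gamma\ge7/3$. Parametric rates suffice for all $\gamma>2$.
\end{example}

\begin{remark}[Training sets]\label{rem:train}
If $K\ge2$ and a positive fraction of the units has bounded degree in the dependency graph, the training sets have size of order $N$, whatever the hubs. If all degrees are much larger than $\log N$, random folds leave no training data, as in \citet{ESEB}. Besides external data, there are two remedies.
\begin{itemize}
\item[(i)] The folds may be prescribed, for instance as unions of communities. Theorem~\ref{thm:main} then holds with $\psi$ replaced on $I_k$ by $n^{-1}\sum_{i\in I_k}\psi_i$, both in $L_N$ and in $\sigma_N$.
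\item[(ii)] Suppose that $\hat g_w-g_w^0$ is a linear combination of a bounded number of deterministic, uniformly bounded functions, with coefficients of order $O_P(\delta_g)$. Then Theorem~\ref{thm:main} holds with $K=1$ and $\hat g_w$ fitted on all the data.
\end{itemize}
\end{remark}

\subsection{Spillover on Both Treatments and Outcomes}\label{sec:general}

Without Assumption~\ref{as:inputs}, the treatments cannot be moved between positions. We then redraw $\xi_l=C_l$ and simulate the treatments. We define $\psi$, $L_N$ and $\sigma_N$ with this choice of $\xi_l$.

Let $B_i$ be the set of units whose treatments enter $X_i$. Let $m_i[\tau,h]$ be the conditional mean of $\tau(D_i)$ given $C$ when the treatments are drawn with propensity score $h$. It is a known function of $(C_l)_{l\in A_i}$. Simulating from an estimated propensity score causes a first-order bias, which we remove with one more nuisance function.

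\begin{assumption}\label{as:b}
For each fold, there is a function $b^k$ such that, for all bounded $f$,
\begin{equation}\label{eq:riesz}
\sum_{i\in I_k}\sum_{l\in B_i}\E\big[\tau^0(D_i)H_lf(U_l)\big]=\sum_{i\in I_k}\E\big[b^k(U_i)f(U_i)\big].
\end{equation}
The estimators $\hat h^k$ and $\hat b^k$ are trained on the same data as $\hat g^k_w$, and $\hat h_i=\hat h^k(U_i)$ for $i\in I_k$. For some $\beta\ge1$ and $\delta_b$, we have $|b^k|,|\hat b^k|\le\beta$ and
\[
\max_{k,i}\|\hat h^k-h^0\|_i=O_P(\delta_h),\qquad \max_{k,i}\|\hat b^k-b^k\|_i=O_P(\delta_b).
\]
\end{assumption}

The existence of $b^k$ is an overlap condition: the values of $U$ at influential units must also occur in the fold. If the laws of the $U_l$ have bounded densities with respect to each other, then $b^k$ exists and is $O(\bar a)$.

For $i\in I_k$, put $Q_i=b^k(U_i)(W_i-h^0(U_i))$ and $\hat Q_i=\hat b^k(U_i)(W_i-\hat h_i)$. In \eqref{eq:est}, replace $\hat\tau^k(D_i)$ by $m_i[\hat\tau^k,\hat h^k]$ and add $N^{-1}\sum_i\hat Q_i$ to $\hat\theta$. In \eqref{eq:var}, add $N^{-1}\sum_i\hat Q_i^2$ to $\hat\sigma^2$.

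\begin{theorem}[The full model]\label{thm:general}
Under Assumptions~\ref{as:reg}, \ref{as:ml} and \ref{as:b}, the modified estimator satisfies
\[
\sqrt N\Big(\hat\theta-\theta_N^0-L_N-\frac1N\sum_iQ_i\Big)=O_P(\rho_N'),
\]
where
\[
\rho_N'=\rho_N+\beta^2\sqrt\Lambda\,\delta_h+\sqrt N\,\delta_h\big(\delta_b+\bar a\,\delta_h+\sqrt{\bar a}\,\delta_g\big).
\]
If $\rho_N'=o(\sigma_N)$, then $\sqrt N\hat\sigma^{-1}(\hat\theta-\theta_N^0)\stackrel d\to\mathcal N(0,1)$.
\end{theorem}

If $\bar a$ and $\beta$ are bounded, it suffices that all three errors are $o(N^{-1/4})$ and that $\Lambda=O(\sqrt N)$. The proof is in Appendix~\ref{app:general}.

\section{Optimality}\label{sec:opt}

We first show that $\sigma_N^2$ is the efficiency bound in case (a).

\begin{theorem}[Efficiency]\label{thm:eff}
Let Assumptions~\ref{as:inputs}(a) and \ref{as:reg} hold. Suppose that the conditional law of $Y_i$ given $(W_i,D_i)$ is the same for all units, and that $\bar a=o(\sqrt N\sigma_N)$. For every $\kappa>0$, there are laws $P_t$ of the form \eqref{eq:sem}, indexed by $|t|\le\kappa/(\sqrt N\sigma_N)$, with $P_0$ equal to the true law, whose EATEs $\theta_t$ satisfy
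\[
\liminf_{N\to\infty}\ \inf_{\tilde\theta}\ \sup_t\ \frac N{\sigma_N^2}\E_t(\tilde\theta-\theta_t)^2\ge\frac1{1+\pi^2/\kappa^2}.
\]
\end{theorem}

The next theorem concerns the remainder. Its models have no covariates, $g_0^0=0$, independent random signs as errors, and features of direct neighbors, so that $A_i$ is the closed neighborhood of $i$. The estimator may use everything that is common to the laws considered.

\begin{theorem}[Lower bounds]\label{thm:lower}
There is a universal $c_0>0$ such that the following statements hold for all large $N$ and for every estimator $\tilde\theta$. The features do not depend on $\tilde\theta$.
\begin{itemize}
\item[(i)] Take any sequence of networks with $\bar a\to\infty$. There are $X$-features, a known $g_1^0$, and two constant propensity scores within $N^{-1/2}$ of $1/2$, such that under one of the two laws
\[
P\big(|\tilde\theta-\theta_N^0|\ge c_0\,\bar a/N\big)\ge c_0 .
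\]
Under both laws, $\sigma_N\le(1+\bar a/\sqrt N)/c_0$.
\item[(ii)] Take any sequence of networks with $\Lambda\ge4$, any $\delta_g\le1$, and $h^0=1/2$. There are $X$-features such that, for some $g_1^0$ with $|g_1^0|\le\delta_g$ and $\sigma_N\le1/c_0$,
\[
P\big(|\tilde\theta-\theta_N^0|\ge c_0\,\delta_g\sqrt{\Lambda/N}\big)\ge c_0 .
\]
\item[(iii)] Let $G$ be a disjoint union of cliques of size $\bar a\ge3$. There are $X$- and $Z$-features and a known $g_1^0$ such that, for some $h^0$ with $|h^0-1/2|\le\delta_h$,
\[
P\big(|\tilde\theta-\theta_N^0|\ge c_0\min\{\bar a\,\delta_h^2,\sqrt{\bar a/N}\}\big)\ge c_0 .
\]
\end{itemize}
Parts (i) and (ii) also hold with $\tilde\theta-\theta_N^0-L_N$ in place of $\tilde\theta-\theta_N^0$.
\end{theorem}

Thus no estimator is uniformly $\sqrt N$-consistent if $\bar a/\sqrt N\to\infty$ or $\Lambda\delta_g^2\to\infty$. Part (iii) shows that $Z$-features make the problem harder: a term of order $\bar a\delta_h^2$, absent from Theorem~\ref{thm:main}, can then be unavoidable.

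\begin{corollary}[Exact conditions]\label{cor:iff}
Fix any sequence of networks and any $\delta_g,\delta_h\in[N^{-1/2},1]$ with $\delta_g\delta_h=o(N^{-1/2})$. Consider all $X$-features of direct neighbors, no $Z$-features, and all laws satisfying Assumption~\ref{as:reg} with fixed $M\ge2$ and $c\le1/4$. Suppose that external nuisance estimates with errors at most $\delta_g$ and $\delta_h$ are given. There is an estimator with
\[
\tilde\theta-\theta_N^0=L_N+o_P(\sigma_N/\sqrt N)
\]
uniformly over this class if and only if $\bar a=o(\sqrt N)$ and $\Lambda\delta_g^2\to0$.
\end{corollary}

\begin{proof}
Sufficiency is Theorem~\ref{thm:main} with $K=1$. For necessity, suppose first that $\bar a/\sqrt N$ is bounded away from zero along a subsequence. Then Theorem~\ref{thm:lower}(i) applies, with the estimates $\hat g_w=g_w^0$ and $\hat h=1/2$. Suppose next that $\Lambda\delta_g^2$ is bounded away from zero along a subsequence. The product rate gives $\delta_g\to0$, so $\Lambda\to\infty$ along it, and Theorem~\ref{thm:lower}(ii) applies with $\hat g_w=0$ and $\hat h=1/2$.
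\end{proof}

\section{Conclusion}

A bound on the maximal degree is needed by AIPW, but it is not needed to estimate the EATE. When spillover acts on the outcomes, efficient inference is governed by the average degree and by $\Lambda\delta_g^2$, and we have determined both thresholds on every network.

The picture is less complete with $Z$-features. There we prove asymptotic normality but not efficiency. When the degrees grow, Theorem~\ref{thm:general} asks more of the propensity score than \citet{ESEB} do, and we do not know whether all of its additional terms are sharp.

\appendix

\section{Supplementary Lemmata}

We write $\lesssim$ for inequalities up to constants that depend only on $M$, $c$ and $K$.

\begin{lemma}[Sums of local functions]\label{lem:var}
If each $F_i$ is a square-integrable function of $(\omega_l)_{l\in A_i}$, then $\sd(\sum_iF_i)\le\sqrt{N\Lambda}\,\max_i\sd(F_i)$.
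\end{lemma}

\begin{proof}
Let $u_{il}$ be the $L^2$-norm of $\E[F_i\mid\omega_1,\dots,\omega_l]-\E[F_i\mid\omega_1,\dots,\omega_{l-1}]$. Then $u_{il}=0$ for $l\notin A_i$, and $\sum_lu_{il}^2=\Var F_i$. Martingale differences are orthogonal, so
\[
\sd\Big(\sum_iF_i\Big)\le\Big(\sum_l\Big(\sum_iu_{il}\Big)^2\Big)^{1/2}=\max_{\|x\|=1}\sum_i\sum_{l\in A_i}x_lu_{il}\le\max_{\|x\|=1}\sum_i\|x_{A_i}\|\sd(F_i).\qedhere
\]
\end{proof}

The next lemma collects consequences of the decomposition of \citet{Hoeffding}. The jackknife calculation follows \citet{ES}.

\begin{lemma}[Redrawing]\label{lem:U}
Let $f$ be a function of $m\le n/2$ of the i.i.d.\ inputs, with variance $s^2$. Put $\psi_f=\sum_l(\E[f\mid\xi_l=\cdot\,]-\E f)$, and write
\[
\U_kf=\E f+\frac1n\sum_{j\in I_k}\psi_f(\xi_j)+R .
\]
Then
\[
\|\psi_f\|\le\sqrt m\,s,\quad \sd(\U_kf)\le\sqrt{\frac mn}\,s,\quad \|\JK(\U_kf)\|\le\sqrt{2m}\,s,\quad \|R\|\le\frac{ms}n,\quad \|\JK(R)\|\le\frac{2ms}{\sqrt n}.
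\]
\end{lemma}

\begin{proof}
Symmetrizing $f$ changes neither $\U_kf$ nor $\psi_f$, and it does not increase the variance. So let $f$ be symmetric. Let $v_q$ be the variance of its Hoeffding component of order $q$, so that $\sum_{q\ge1}v_q\le s^2$ and $\|\psi_f\|^2=mv_1$.

The component $V_q$ of order $q$ of $\U_kf$ has variance $v_q\binom mq/\binom nq\le v_q(m/n)^q$, and $R=\sum_{q\ge2}V_q$. This gives the bounds on $\sd(\U_kf)$ and $\|R\|$.

The average of $V_q^{-j}$ over $j$ is $V_q$. By exchangeability,
\[
\E(V_q^{-j}-V_q)^2=\Var V_q^{-j}-\Var V_q=\frac q{n-q}\Var V_q .
\]
Components of different orders are orthogonal, and $q\le n/2$. So order $q$ contributes at most $2nq(m/n)^qv_q$ to $\E[\JK^2]$. Finally, $m/n\le1/2$ implies $q(m/n)^q\le m/n$ for $q\ge1$, and $q(m/n)^q\le2(m/n)^2$ for $q\ge2$.
\end{proof}

\begin{lemma}[Perturbing a product measure]\label{lem:tilt}
Let $\E_t$ denote expectation under $\bigotimes_l(1+tu_l)\mu_l$. Suppose that each $u_l$ is bounded and centered under $\mu_l$, and that $1+tu_l\ge c_1>0$. Put $v=\sum_l\|u_l\|^2/c_1$. For $|f|\le1$,
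\[
|\partial_t\E_tf|\le\sqrt v,\qquad|\partial_t^2\E_tf|\le\sqrt2\,v .
\]
\end{lemma}

\begin{proof}
Under $\E_t$, the scores $s_l=u_l/(1+tu_l)$ are independent and centered, and their variances sum to at most $v$. The two derivatives are $\E_t[f\sum_ls_l]$ and $\E_t[f\sum_{l\ne l'}s_ls_{l'}]$. Apply the Cauchy--Schwarz inequality.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{app:main}

We work on the event that the estimates obey the bounds of Assumption~\ref{as:reg}. We repeatedly use the conditional Markov inequality: if a conditional second moment is $O_P(x^2)$, then the variable is $O_P(x)$. At most $2K\bar a$ units have $a_i>n/2$. Adding or omitting these units therefore changes an average of bounded terms by $O(\bar a/N)$.

\medskip\noindent\textit{Step 1: the true regression function.}
Put $\Theta_k=n^{-1}\sum_{i\in J_k}\U_k[\tau^0(D_i)]$ and $\psi^k=n^{-1}\sum_{i\in J_k}\psi_i$. Note that $\JK$ is a seminorm. Conditionally on the folds, Lemma~\ref{lem:U} and the triangle inequality give
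\[
\Theta_k=\frac1n\sum_{i\in J_k}\theta_i^0+\frac1n\sum_{j\in I_k}\psi^k(\xi_j)+R^k,\qquad \|R^k\|\lesssim\frac{\bar a}N,\qquad\|\JK(R^k)\|\lesssim\frac{\bar a}{\sqrt N}.
\]
We have $\|\psi_i\|\lesssim\sqrt{a_i}$. Since $I_k$ is a simple random sample,
\begin{equation}\label{eq:folds}
\E\Big\|\frac1n\sum_{i\in I_k}\psi_i-\psi\Big\|^2\le\frac1{nN}\sum_i\|\psi_i\|^2\lesssim\frac{\bar a}N .
\end{equation}
For $i\notin J_k$ in $I_k$, we have $\sqrt{a_i}\le a_i\sqrt{2/n}$, so these units contribute $O(\bar a/\sqrt N)$ to the norm. Thus $\|\psi^k-\psi\|=O_P(\bar a/\sqrt N)$.

The value of $\JK$ at a sample mean is the sample standard deviation. Let $s_k$ be that of $(\psi(\xi_j))_{j\in I_k}$. We obtain
\begin{equation}\label{eq:step1}
\frac1K\sum_k\Theta_k=\theta_N^0+\frac1N\sum_j\psi(\xi_j)+O_P\Big(\frac{\bar a}N\Big),\qquad \JK(\Theta_k)=s_k+O_P\Big(\frac{\bar a}{\sqrt N}\Big).
\end{equation}

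\medskip\noindent\textit{Step 2: the regression error.}
Fix $k$, and condition on the folds and on the training data for fold $k$. This does not change the law of the $\omega_l$ with $l\in\bigcup_{i\in I_k}A_i$. Put $e_w=\hat g_w^k-g_w^0$, $e=e_1-e_0$ and $\bar e=\max_{w,i}\|e_w\|_i$.

The difference $\hat\Theta_k-\Theta_k$ has mean $n^{-1}\sum_{i\in J_k}\E e(D_i)$. By Lemma~\ref{lem:U} and the lower bound in \eqref{eq:Lambda},
\begin{equation}\label{eq:step2}
\sd(\hat\Theta_k-\Theta_k)\lesssim\bar e\sqrt{\Lambda/N},\qquad\|\JK(\hat\Theta_k-\Theta_k)\|\lesssim\bar e\sqrt\Lambda .
\end{equation}
Given $(C,W_{-i})$, the vector $D_i$ is fixed and $W_i$ has mean $h^0(U_i)$. Hence $\E[H_ie_{W_i}(D_i)]=\E e(D_i)$. By Lemma~\ref{lem:var}, the average of $H_ie_{W_i}(D_i)$ over $I_k$ has standard deviation $O(\bar e\sqrt{\Lambda/N})$. The two means cancel, apart from the units outside $J_k$. Therefore
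\begin{equation}\label{eq:cancel}
\hat\Theta_k-\Theta_k-\frac1n\sum_{i\in I_k}H_ie_{W_i}(D_i)=O_P\Big(\delta_g\sqrt{\Lambda/N}+\frac{\bar a}N\Big).
\end{equation}
Also, $n^{-1}\sum_{i\in I_k}e_{W_i}(D_i)^2=O_P(\delta_g^2)$.

\medskip\noindent\textit{Step 3: the propensity error.}
For $i\in I_k$,
\begin{equation}\label{eq:resid}
\hat R_i=H_i\eps_i-H_ie_{W_i}(D_i)+(\hat H_i-H_i)\eps_i-(\hat H_i-H_i)e_{W_i}(D_i),
\end{equation}
and $|\hat H_i-H_i|\lesssim|\hat h_i-h^0(U_i)|$. Condition on $(C,W)$, the folds and any external randomness. Then the third terms are independent and centered, so their average is $O_P(\delta_h/\sqrt N)$. By Cauchy--Schwarz, the average of the fourth terms is $O_P(\delta_g\delta_h)$. Since $\delta_g\ge N^{-1/2}$, the latter bound dominates. Together with \eqref{eq:step1} and \eqref{eq:cancel}, this proves the expansion.

\medskip\noindent\textit{Step 4: the Gaussian limit.}
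We use the following form of the martingale central limit theorem \citep[Corollary~3.1 and the remarks after it]{HH}. If martingale differences are bounded by $o(1)$ and their conditional variances sum to $1+o_P(1)$, then their sum converges in law to $\mathcal N(0,1)$.

Reveal $\xi_1,\dots,\xi_N$, then the rest of $(C,W)$, and then $\eps_1,\dots,\eps_N$. This writes $\sqrt NL_N/\sigma_N$ as a sum of martingale differences. Since $|\psi|\lesssim\bar a$, they are bounded by $O(\bar a/(\sqrt N\sigma_N))=o(1)$. Their conditional variances sum to
\[
\sigma_N^{-2}\Big(\|\psi\|^2+\frac1N\sum_iH_i^2\,\E[\eps_i^2\mid W_i,D_i]\Big).
\]
This has mean one. By Lemma~\ref{lem:var}, its standard deviation is $O(\sqrt{\Lambda/N}/\sigma_N^2)$. That is $o(1)$, because $\sqrt{\Lambda/N}\le\rho_N$ and $\sigma_N\ge c$. Hence $\sqrt NL_N/\sigma_N\to\mathcal N(0,1)$.

\medskip\noindent\textit{Step 5: the variance estimator.}
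By \eqref{eq:step1} and \eqref{eq:step2}, $\JK(\hat\Theta_k)=s_k+O_P(\rho_N)$. The bound $|\psi|\lesssim\bar a$ gives $\Var(\psi(\xi_j)^2)\lesssim\bar a^2\sigma_N^2$. Therefore
\[
s_k^2=\|\psi\|^2+O_P\big(\bar a\sigma_N/\sqrt N+\sigma_N^2/N\big)=\|\psi\|^2+o_P(\sigma_N^2).
\]
By \eqref{eq:resid}, the root mean square of $\hat R_i-H_i\eps_i$ is $O_P(\delta_g+\delta_h)=O_P(\rho_N)$. By Lemma~\ref{lem:var}, $N^{-1}\sum_iH_i^2\eps_i^2$ differs from its mean by $O_P(\sqrt{\Lambda/N})$. Thus $\hat\sigma^2=\sigma_N^2(1+o_P(1))$, and Slutsky's lemma completes the proof. \qed

\medskip\noindent\textit{Proof of Remark~\ref{rem:train}.}
The randomness of the folds was used only in \eqref{eq:folds}, which gives (i). Independence of the training data was used only in Step~2. Apart from the bounded terms of the omitted units, the centered sums in that step are linear in $(e_0,e_1)$, and $\JK$ and the root mean square are seminorms. For (ii), apply Step~2 to each deterministic basis function and multiply by its coefficient. \qed

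\section{Proof of Theorem~\ref{thm:general}}\label{app:general}

Step~1 applies to the functions $m_i[\tau^0,h^0]=\E[\tau^0(D_i)\mid C]$, and Step~3 is unchanged. We redo Step~2 under the same conditioning. Write $e_h=\hat h^k-h^0$, $\bar e_h=\max_i\|e_h\|_i$ and $\bar e_b=\max_i\|\hat b^k-b^k\|_i$.

Given $C$, the law of $W_l$ under the propensity score $h^0+te_h$ has density $1+tH_le_h(U_l)$ with respect to its true law. This density is at least $c$ for $t\in[0,1]$. Put $v_i=\sum_{l\in B_i}e_h(U_l)^2$ and $\Delta_i=m_i[\hat\tau^k,\hat h^k]-m_i[\hat\tau^k,h^0]$. Lemma~\ref{lem:tilt} gives
\begin{equation}\label{eq:taylor}
|\Delta_i|\lesssim\sqrt{v_i},\qquad\Big|\Delta_i-\E\Big[\hat\tau^k(D_i)\sum_{l\in B_i}H_le_h(U_l)\,\Big|\,C\Big]\Big|\lesssim v_i,\qquad\E v_i\le a_i\bar e_h^2 .
\end{equation}

\medskip\noindent\textit{Fluctuations.}
By \eqref{eq:taylor} and Jensen's inequality, the difference $m_i[\hat\tau^k,\hat h^k]-m_i[\tau^0,h^0]$ has $L^2$-norm $O(\bar e+\sqrt{a_i}\,\bar e_h)$. So \eqref{eq:step2} holds with $\bar e\sqrt\Lambda$ replaced by $\bar e\sqrt\Lambda+\bar a\,\bar e_h$. Next,
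\[
\hat Q_i-Q_i=(\hat b^k-b^k)(U_i)\big(W_i-h^0(U_i)\big)-\hat b^k(U_i)e_h(U_i).
\]
The first terms are centered and uncorrelated, so their average over $I_k$ has norm $O(\bar e_b/\sqrt N)$. By Lemma~\ref{lem:var}, the average of the second terms has standard deviation $O(\beta\bar e_h\sqrt{\Lambda/N})$.

\medskip\noindent\textit{Means.}
The mean of $m_i[\hat\tau^k,h^0]-m_i[\tau^0,h^0]$ is $\E e(D_i)$, which cancels as in \eqref{eq:cancel}. Up to $O(\bar a/N)$, what remains is
\[
\frac1n\sum_{i\in I_k}\big(\E\Delta_i-\E[\hat b^k(U_i)e_h(U_i)]\big).
\]
Replacing $\Delta_i$ by the linear term in \eqref{eq:taylor} costs $O(\bar a\,\bar e_h^2)$. The variables $H_le_h(U_l)$ are orthogonal, so replacing $\hat\tau^k$ by $\tau^0$ in that term costs $O(\sqrt{\bar a}\,\bar e\,\bar e_h)$. By \eqref{eq:riesz}, the resulting expression is the average of $\E[(b^k-\hat b^k)(U_i)e_h(U_i)]$, which is at most $\bar e_b\bar e_h$ in absolute value. Collecting the terms and using $\delta_h\ge N^{-1/2}$ proves the expansion.

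\medskip\noindent\textit{Studentization.}
Condition on the folds, and put $\tilde\sigma^2=\sigma_N^2+N^{-1}\sum_i\E Q_i^2$. In Step~4, reveal $W_1,\dots,W_N$ one at a time after $C$. This adds the martingale differences $Q_i/(\sqrt N\tilde\sigma)$, which are $O(\rho_N'/\sigma_N)=o(1)$.

By Lemma~\ref{lem:var}, the averages of $\E[Q_i^2\mid C]$ and of $Q_i^2$ differ from their common mean by $O_P(\beta^2\sqrt{\Lambda/N})=o_P(\tilde\sigma^2)$. The root mean square of $\hat Q_i-Q_i$ is $O_P(\delta_b+\beta\delta_h)=O_P(\rho_N')$. Steps~4 and~5 therefore hold with $\tilde\sigma$ in place of $\sigma_N$. \qed

\section{Proofs of Theorems~\ref{thm:eff} and~\ref{thm:lower}}

\begin{proof}[Proof of Theorem~\ref{thm:eff}]
Define $P_t$ by multiplying the law of each $\xi_l$ by $1+t\psi$ and the conditional law of each $Y_i$ by $1+tH_i\eps_i$. Here $H_i$ and $\eps_i$ are computed from the original $h^0$ and $g_w^0$. Since $|\psi|\lesssim\bar a$, both factors are $1+o(1)$, uniformly in $|t|\le t_N:=\kappa/(\sqrt N\sigma_N)$. Hence $P_t$ is again of the form \eqref{eq:sem}.

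Let $v_w(D_i)$ be the conditional variance of $Y_i$ given $D_i$ and $W_i=w$. Put $\gamma=v_1/h^0+v_0/(1-h^0)$, so that $\E\gamma(D_i)=\E[H_i^2\eps_i^2]$. Under $P_t$, the difference of the outcome regressions is $\tau^0+t\gamma$. Therefore
\[
\theta_t=\frac1N\sum_i\E_t\big[\tau^0(D_i)+t\gamma(D_i)\big],\qquad\partial_t\theta_t\big|_{t=0}=\|\psi\|^2+\frac1N\sum_i\E\gamma(D_i)=\sigma_N^2 .
\]
Lemma~\ref{lem:tilt} gives $|\partial_t^2\theta_t|\lesssim\bar a\sigma_N^2$. As $t_N\bar a\to0$, we get $\partial_t\theta_t=\sigma_N^2(1+o(1))$ uniformly in $t$.

The Fisher information is
\[
(1+o(1))\Big(N\|\psi\|^2+\sum_i\E_t\big[H_i^2v_{W_i}(D_i)\big]\Big).
\]
By Lemma~\ref{lem:tilt}, replacing $\E_t$ by $\E_0$ changes the sum by $O(Nt_N\sqrt{\bar a}\,\sigma_N)=o(N\sigma_N^2)$. So the information is $N\sigma_N^2(1+o(1))$.

The van Trees inequality \citep{GL} bounds the Bayes risk from below by the squared prior mean of $\partial_t\theta_t$, divided by the sum of the mean Fisher information and the information of the prior. The squared-cosine prior on $[-t_N,t_N]$ has information $\pi^2/t_N^2=\pi^2N\sigma_N^2/\kappa^2$. This gives the claim.
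\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Put $s_l=2W_l-1$, and let $B_i=A_i\setminus\{i\}$ be the set of neighbors of $i$.

\medskip\noindent\textit{Part (i).}
For $m=|B_i|\ge1$, take $X_i=m^{-1/2}\sum_{l\in B_i}s_l$, and put $X_i=0$ for isolated units. Take $g_1^0=\cos$ and $h^0=(1+\mu)/2$. With $\alpha=m^{-1/2}$, the effect for unit $i$ is
\[
\theta_i(\mu)=\operatorname{Re}\big(\cos\alpha+\sqrt{-1}\,\mu\sin\alpha\big)^m=\cos^m\!\alpha\,\sum_{j\ge0}(-1)^j\binom m{2j}(\mu\tan\alpha)^{2j}.
\]
We have $1/2\le\cos^m\alpha\le1$ and $1\le m\tan^2\alpha\le5/2$. For $0\le\mu\le1/(2\sqrt m)$, the series for $\theta_i'$ alternates, and each term is at most $m^2\mu^2\tan^2\alpha/6<1/2$ times the previous one in absolute value. Hence
\begin{equation}\label{eq:cos}
\frac{(m-1)\mu}4\le-\theta_i'(\mu)\le\frac{5(m-1)\mu}2,\qquad\theta_i(0)-\theta_i(\mu)\ge\frac{(m-1)\mu^2}8 .
\end{equation}

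Compare the laws $P_0$ and $P_\mu$ for $\mu=1/(2\sqrt N)$, and write $\theta(\cdot)$ for the EATE. By \eqref{eq:cos}, the gap $\Gamma=\theta(0)-\theta(\mu)$ is at least $(\bar a-2)/(32N)$. The $\chi^2$-divergence is $(1+\mu^2)^N-1\le e^{1/4}-1$, so the total variation distance is below $0.27$. One of $|\tilde\theta-\theta(0)|$ and $|\tilde\theta-\theta(\mu)|$ is always at least $\Gamma/2$. This proves the first bound. Under $P_\mu$, we have $\psi=\theta'(\mu)(s-\mu)$, and under $P_0$ we have $\psi=0$. So \eqref{eq:cos} also gives the bound on $\sigma_N$.

Let $R_0$ and $R_\mu$ be the values of $\tilde\theta-\theta_N^0-L_N$ for the two parameters. Both are statistics, because $g^0_w$ is known. The two versions of $H_i$ differ by $O(\mu)$. Writing $\bar s$ for the mean of the $s_l$, we get
\[
R_\mu-R_0=\Gamma-\theta'(\mu)(\bar s-\mu)+O_P(1/N).
\]
Now $\theta'(\mu)\le0$, $P_\mu(\bar s\ge\mu)\to1/2$ and $N\Gamma\to\infty$. So for large $N$, we have $P_\mu(R_\mu-R_0\ge\Gamma/2)\ge0.49$. It follows that
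\[
P_\mu(|R_\mu|\ge\Gamma/4)+P_0(|R_0|\ge\Gamma/4)\ge0.49-0.27 .
\]

\medskip\noindent\textit{Part (ii).}
Let $x\ge0$ be a unit vector that maximizes $\sum_i\|x_{B_i}\|$. Since $\|y_{A_i}\|\le|y_i|+\|y_{B_i}\|$ for every $y$, and $\Lambda\ge4$, the maximum is at least $\sqrt{N\Lambda}/2$. Put $u_{il}=x_l/\|x_{B_i}\|$ if $l\in B_i$ and $x_l>0$, and $u_{il}=0$ otherwise. Let $z_l=(\delta_g/N)\sum_iu_{il}$. Testing $z$ against $x$ and against arbitrary unit vectors gives
\[
\tfrac12\delta_g\sqrt{\Lambda/N}\le\|z\|\le\delta_g\sqrt{\Lambda/N}\le1 .
\]

Let $X_i$ be a real number that encodes $i$ and $(W_l)_{l\in B_i}$. Draw independent random signs $\eta_l(0)$ and $\eta_l(1)$ for $l\in[N]$, and set
\[
g_1^0(X_i)=\delta_g\sin\Big(\sum_lu_{il}\,\eta_l(W_l)\Big).
\]
The data are a function of $W$, the errors, and the signs $\nu_l=\eta_l(W_l)$. The signs $\zeta_l=\eta_l(1-W_l)$ are independent of all of these. The EATE $\theta$ is a function of $(\nu,\zeta)$: in it, the $l$th sign is $\nu_l$ or $\zeta_l$ with probability $1/2$ each. Changing $\zeta_l$ changes $\theta$ by at most $z_l$. Moreover,
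\[
\E[\theta\zeta_l]=\frac{\delta_g}{2N}\sum_i\sin(u_{il})\prod_{l'\ne l}\cos(u_{il'})\ge\frac{z_l}5,
\]
because $\sin u\ge4u/5$ on $[0,1]$ and the product is at least $1/2$.

Let $\theta^*$ be computed from $\nu$ and an independent copy of $\zeta$. Bessel's inequality gives $\E(\theta-\theta^*)^2\ge\|z\|^2/25$. The bounded differences inequality, applied given $\nu$, shows that $\E(\theta-\theta^*)^4$ is at most a universal multiple of $\|z\|^4$. By the Paley--Zygmund inequality, $P(|\theta-\theta^*|\ge\|z\|/10)\ge2p$ for a universal $p>0$.

Let $\check\theta$ be any function of $W$, $\nu$, the errors and independent randomness. Then $(\check\theta,\theta)$ and $(\check\theta,\theta^*)$ have the same law, so
\begin{equation}\label{eq:bayes}
P\big(|\check\theta-\theta|\ge\|z\|/20\big)\ge p .
\end{equation}
This applies to $\tilde\theta$ and to $\tilde\theta-N^{-1}\sum_iH_i\eps_i$.

It remains to control $\psi$. We have $\psi(s)=s\sum_l\lambda_l$, where $\lambda_l=\E[Ts_l\mid\eta]$ and $|\lambda_l|\le z_l$. Exchanging $\eta_l(0)$ and $\eta_l(1)$ changes the sign of $\lambda_l$ and leaves the other $\lambda_{l'}$ unchanged. Hence the $\lambda_l$ are orthogonal under the prior, and the prior mean of $\|\psi\|^2$ is at most $\|z\|^2\le1$.

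Consequently, $\|\psi\|^2\le3/p$ outside a set of prior probability $p/3$. Also, $|N^{-1}\sum_j\psi(s_j)|\le\|z\|/40$ with probability $1-O(1/N)$. Removing these two exceptional events from \eqref{eq:bayes} and choosing a worst $\eta$ proves both versions of (ii).

\medskip\noindent\textit{Part (iii).}
Use the $X$-features and the function $g_1^0$ of part (i), with $m=\bar a-1$. Let $Z_i$ be the label of the clique of $i$. Compare $h^0=1/2$ with the mixture in which $h^0=(1\pm\mu)/2$, with an independent random sign for each clique, where
\[
\mu^2=\min\Big\{\delta_h^2,\ \frac1{4\sqrt{N\bar a}}\Big\}.
\]
The function $\theta_i(\cdot)$ is even. So by \eqref{eq:cos}, the two EATEs differ by at least $(\bar a-2)\mu^2/8$ for every choice of signs. The mixture satisfies
\[
1+\chi^2=\Big(\frac{(1+\mu^2)^{\bar a}+(1-\mu^2)^{\bar a}}2\Big)^{N/\bar a}\le\cosh(\bar a\mu^2)^{N/\bar a}\le e^{N\bar a\mu^4/2}\le e^{1/32}.
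\]
The two-point argument of part (i) now gives the claim.
\end{proof}

\end{document}
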